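# The minimum number of cliques in a $K_s$-saturated graph: all orders, and sharp stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborti and Loh proved that, for $s>r\ge2$ and sufficiently large $n$, the graph $K_{s-2}\vee\overline K_{n-s+2}$ has the fewest copies of $K_r$ among $n$-vertex $K_s$-saturated graphs. They asked for the minimum for all $n$, and for the second smallest value. We solve the first problem completely: this graph is the unique minimizer for every $n\ge s-1$, even among semisaturated graphs. For large $n$ we determine the second smallest value exactly, except when $r=s-1\ge5$, where we determine it up to an additive constant. This gives the optimal constant in their stability theorem for all $r$ and $s$.

## 1. Introduction

A graph is *$K_s$-semisaturated* if adding any missing edge creates a new copy of $K_s$. It is *$K_s$-saturated* if it is also $K_s$-free. Let $k_r(G)$ be the number of $r$-cliques of $G$. Let $\operatorname{sat}(n,K_r,K_s)$ and $\operatorname{ssat}(n,K_r,K_s)$ be the minimum of $k_r$ over $n$-vertex $K_s$-saturated and $K_s$-semisaturated graphs, respectively.

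We call the join $K_{s-2}\vee\overline K_{n-s+2}$ *the split graph*. It is $K_s$-saturated, and its number of $r$-cliques is
$$M_r=\binom{s-2}{r}+(n-s+2)\binom{s-2}{r-1}.$$

### Previous results

Erdős, Hajnal and Moon [7] proved that the split graph is the unique minimizer for $r=2$. Kritschgau, Methuku, Tait and Timmons [11] proved this for $(r,s)=(3,4)$ and $n\ge7$, and conjectured that $M_r$ is the minimum in general. To my knowledge, the best general results are those of Chakraborti and Loh [3]. For fixed $s>r\ge2$ and sufficiently large $n$, they proved the following.

- $\operatorname{sat}(n,K_r,K_s)=M_r$.
- The split graph is the only $K_s$-saturated graph with $k_r\le M_r+cn$, where $c=1/(4r^2)$. This fails for $c=\binom{s-3}{r-2}$.
- $\operatorname{ssat}(n,K_r,K_s)=M_r-o(n)$. They remark that their method gives an error of $O(\sqrt n)$.

They asked for the minimum for all $n$, for the best $c$ and the second smallest value of $k_r$, and for the set of possible values [3, Problems 10.1–10.3].

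The second smallest value is known for $r=2$ [2]. For $(r,s)=(3,4)$, the bounds $2n-7$ and $2n-4$ are known under the additional assumption that the minimum degree is $3$ or $4$, respectively [5, 11].

### New results

**Theorem 1.** *Let $s>r\ge2$ and $n\ge s-1$. Every $n$-vertex $K_s$-semisaturated graph $G$ satisfies $k_r(G)\ge M_r$, with equality if and only if $G$ is the split graph. In particular,*
$$\operatorname{ssat}(n,K_r,K_s)=\operatorname{sat}(n,K_r,K_s)=\binom{s-2}{r}+(n-s+2)\binom{s-2}{r-1}.$$

For $n<s-1$ the only semisaturated graph is $K_n$, so this settles every $n$.

To state the stability theorem, define a graph $J(p,q_1,q_2)$ as follows. Take two vertices $w_1,w_2$ and independent sets $U_0,U_1,U_2$ of sizes $p,q_1,q_2$. Join $w_i$ to $U_0\cup U_i$ for $i=1,2$, and join $U_1$ completely to $U_2$. We require $p\ge1$, and either $q_1,q_2\ge1$ or $q_1=q_2=0$. Thus $J$ is a blow-up of $C_5$ or is $K_{2,p}$. The graphs
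$$G_s(p,q_1,q_2)=K_{s-3}\vee J(p,q_1,q_2)$$
are $K_s$-saturated, and they appear in [11].

If $J$ has $m$ vertices, it has $2m-5+(q_1-1)(q_2-1)$ edges. The split graph arises by replacing $J$ with a star, which has $m-1$ edges. Since $m=n-s+3$,
$$k_r\bigl(G_s(p,q_1,q_2)\bigr)=M_r+\bigl(n-s-1+(q_1-1)(q_2-1)\bigr)\binom{s-3}{r-2}.\tag{1}$$
Put
$$\lambda=\binom{s-2}{r-1}+\binom{s-3}{r-2}.$$

**Theorem 2.** *Fix $s>r\ge2$ and let $n$ be sufficiently large. Let $G$ range over the $n$-vertex $K_s$-saturated graphs other than the split graph.*

*(a) If $r\le s-2$ or $s\le5$, then*
$$k_r(G)\ge M_r+(n-s-1)\binom{s-3}{r-2}.$$
*Equality holds exactly for the graphs $G_s(p,q,1)$ with $p,q\ge1$ and $p+q=n-s$.*

*(b) If $r\le s-2$ and $k_r(G)\le(\lambda+\frac1{2r})n$, then $G$ is one of the graphs $G_s(p,q_1,q_2)$. The values taken by $k_r(G)$ in this range are exactly those of the form $M_r+j\binom{s-3}{r-2}$ with $j\ge n-s-1$ an integer.*

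*(c) If $r=s-1$, the minimum of $k_r(G)$ is $2n-\gamma_s$, where $\gamma_s\ge 2s-1$ is an integer depending only on $s$.*

Consequently, for all $s>r\ge2$, the stability statement of [3] holds for all large $n$ **if and only if** $c<\binom{s-3}{r-2}$. Part (a) gives $\gamma_s=2s-1$ for $s\le5$. I do not determine $\gamma_s$ for $s\ge6$.

### Notation

Throughout, $d=s-2$ and $V=V(G)$. A *facet* is a clique of size $d+1$. A *witness* for a non-edge $uv$ is a $d$-clique in $N(u)\cap N(v)$. Semisaturation means that every non-edge has a witness. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$. If $S$ is a witness for $uv$, then $S+u$ and $S+v$ are facets.

## 2. Proof of Theorem 1

Let $G$ be $K_s$-semisaturated with $n\ge d+1$ vertices, and put $t=n-d$. The graph $G$ has a facet, because it is complete or has a non-edge.

We first find $t$ facets satisfying Hall's condition with surplus $d$. We then use exterior algebra to show that they force $M_r$ cliques of size $r$.

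### 2.1. A sparse family of facets

Call a family of facets *sparse* if, for every $k\ge1$, any $k$ of its members together cover at least $k+d$ vertices. This is a standard count-matroid condition (compare [13]). The tight sets below play the role of the triangle clusters used in [11] for $s=4$.

**Lemma 3.** *$G$ has a sparse family of $t$ facets.*

*Proof.* Let $\mathcal B$ be a maximal sparse family. Let $b(X)$ be the number of its members contained in $X$. Then $b(X)\le|X|-d$ whenever $|X|\ge d$. Call $X$ *tight* if $|X|\ge d+1$ and $b(X)=|X|-d$.

Every facet $K$ lies in a tight set. Indeed, if $K\in\mathcal B$, then $K$ itself is tight. Otherwise, maximality gives $\mathcal B'\subseteq\mathcal B$ such that $X=K\cup\bigcup\mathcal B'$ has at most $|\mathcal B'|+d$ vertices, and this $X$ is tight.

If $X,Y$ are tight and $|X\cap Y|\ge d$, then
$$b(X\cup Y)\ge b(X)+b(Y)-b(X\cap Y)\ge|X\cup Y|-d,$$
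so $X\cup Y$ is tight.

Let $X_1,\dots,X_m$ be the maximal tight sets. Any two share fewer than $d$ vertices. Hence each facet lies in exactly one $X_i$, and
$$|\mathcal B|=\sum_{i=1}^m(|X_i|-d).\tag{2}$$
Moreover, two facets sharing $d$ vertices lie in the same $X_i$. This has two consequences.

- Each non-edge $uv$ lies inside some $X_i$. To see this, consider $S+u$ and $S+v$ for a witness $S$.
- Each clique with at least $d+1$ vertices lies inside some $X_i$, since its $(d+1)$-subsets are connected by single-vertex exchanges.

Let $Q_1$ be a maximum clique of $G$, and relabel so that $Q_1\subseteq X_1$. For $i\ge2$, choose a facet $Q_i\subseteq X_i$. The set $Z=\bigcup_i(X_i\setminus Q_i)$ meets every non-edge, so $V\setminus Z$ is a clique. Using (2), we obtain
$$n\le|Q_1|+|Z|\le|X_1|+\sum_{i=2}^m(|X_i|-d-1)=|\mathcal B|+d-(m-1).$$
Thus $|\mathcal B|\ge n-d$. ∎

### 2.2. The lower bound

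Let $K_1,\dots,K_t$ be a sparse family of facets. Consider the $t\times n$ matrix $C=(c_{iv})$ in which $c_{iv}=0$ for $v\notin K_i$ and the other entries are distinct indeterminates.

For each $d$-set $D\subseteq V$, the sets $K_i\setminus D$ satisfy Hall's condition. So the minor of $C$ on the columns $V\setminus D$ is a nonzero polynomial. Choose real values of the indeterminates for which all these minors are nonzero.

Let $E=\mathbb R^V$, with standard basis $(e_v)$. Regard the rows $c_1,\dots,c_t$ of $C$ as linear functionals on $E$, and put $F=\ker C$. Then $\dim F=d$, and
$$\text{a vector of }F\text{ that vanishes on }d\text{ coordinates is zero.}\tag{3}$$
Choose $g_1,\dots,g_t\in E$ with $c_i(g_j)=\delta_{ij}$. Then $E=F\oplus\langle g_1,\dots,g_t\rangle$.

We now work with the exterior face ring of the clique complex, as in Kalai's algebraic shifting [10]. Fix an order on $V$, so that $\Lambda E$ has basis $e_T=\bigwedge_{v\in T}e_v$ for $T\subseteq V$. Let $I$ be the span of the $e_T$ for which $T$ is not a clique. It is a graded ideal, and
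$$\dim(\Lambda^rE/I_r)=k_r(G).$$
For every $r\ge1$, define
$$B_r=E\wedge\Lambda^{r-1}F=\Lambda^rF\ \oplus\ \bigoplus_{j=1}^t\bigl(g_j\wedge\Lambda^{r-1}F\bigr).$$
Its dimension is $\binom dr+t\binom d{r-1}=M_r$. The bound $k_r(G)\ge M_r$ therefore follows from the next lemma.

**Lemma 4.** $B_r\cap I_r=\{0\}$.

*Proof.* Let $\pi_i:E\to E$ be the coordinate projection onto $K_i$, extended to an algebra homomorphism of $\Lambda E$. Since $K_i$ is a clique, $\pi_i(I)=0$. By (3), $\pi_i$ is injective on $F$, and hence on $\Lambda F$.

Let $\iota_i$ be contraction by $c_i$:
$$\iota_i(x_1\wedge\dots\wedge x_r)=\sum_{k=1}^r(-1)^{k-1}c_i(x_k)\,x_1\wedge\dots\wedge\widehat{x_k}\wedge\dots\wedge x_r.$$
As $c_i$ is supported on $K_i$, we have $c_i\circ\pi_i=c_i$. Hence $\iota_i$ commutes with $\pi_i$.

Suppose that $\omega=\omega_0+\sum_jg_j\wedge\omega_j$ lies in $I$, where $\omega_0\in\Lambda^rF$ and $\omega_j\in\Lambda^{r-1}F$ for $j\ge1$. Since $c_i$ vanishes on $F$ and $c_i(g_j)=\delta_{ij}$, we have $\iota_i\omega=\omega_i$. Therefore
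$$\pi_i\omega_i=\pi_i\iota_i\omega=\iota_i\pi_i\omega=0,$$
and so $\omega_i=0$ for all $i\ge1$. Then $\pi_1\omega_0=\pi_1\omega=0$, so $\omega_0=0$ as well. ∎

### 2.3. Equality

Suppose that $k_r(G)=M_r$ for some $2\le r\le d+1$. By Lemma 4, $\Lambda^rE=B_r+I_r$. Since $r\ge2$,
$$\Lambda^{r+1}E\subseteq E\wedge E\wedge\Lambda^{r-1}F+I_{r+1}\subseteq\Lambda^rE\wedge F+I_{r+1}\subseteq B_r\wedge F+I_{r+1}=B_{r+1}+I_{r+1}.$$
By induction, $k_j(G)=M_j$ for all $j\ge r$. In particular,
$$k_{d+1}(G)=n-d\qquad\text{and}\qquad k_{d+2}(G)=0.$$

We finish with an argument that Chvátal [4] used for $\alpha$-critical graphs. Let $\overline G$ have $h$ components. The span of the indicator vectors of the facets contains $e_u-e_v$ for every non-edge $uv$, and these differences span a space of dimension $n-h$. The span also contains a vector with nonzero coordinate sum. So $n-d\ge n-h+1$, that is, $h\ge d+1$.

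Distinct components of $\overline G$ are completely joined in $G$, and $G$ is $K_{d+2}$-free. Hence $G$ is complete $(d+1)$-partite. If its parts have sizes $n_1,\dots,n_{d+1}$, then
$$\prod_i n_i=n-d=1+\sum_i(n_i-1).$$
This forces all but at most one of the $n_i$ to equal $1$. Thus $G$ is the split graph, and Theorem 1 is proved. ∎

## 3. Vertices that lie in at most two facets

From now on, $G$ is $K_s$-saturated with at least $s-1$ vertices. The lemmas in this section extend the analysis of low-degree vertices in [1, 5, 11]. We make no assumption on degrees.

Two distinct vertices are *twins* if they have the same neighbourhood. We use three facts.

- **(F1)** Every vertex lies in a facet. A vertex with a non-neighbour lies in one by saturation, and any other vertex lies in all of them.
- **(F2)** The common neighbourhood $N(S)$ of a $d$-clique $S$ is independent.
- **(F3)** If $N(u)\subseteq N(v)$, then $N(u)=N(v)$. Otherwise take $w\in N(v)\setminus N(u)$. Then $w\ne u$, and a witness for $uw$ forms a $K_s$ with $v$ and $w$.

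The following lemma is essentially in [11] for $n\ge2s-2$.

**Lemma 5.** *If some vertex $v$ lies in exactly one facet, then $G$ is the split graph.*

*Proof.* Let the facet be $S+v$. Every non-neighbour of $v$ lies in $N(S)$, so (F2) gives $N(S)=V\setminus N(v)$. No facet lies inside $N(v)$, so every facet contains exactly one vertex of $N(S)$. Its other vertices form a $d$-clique in $N(v)$, which must be $S$. By (F1), $V=S\cup N(S)$. ∎

For the rest of this section, suppose that $v$ lies in exactly two facets, $S_1+v$ and $S_2+v$. Put
$$W=N(v),\qquad U_0=N(S_1)\cap N(S_2),\qquad U_i=N(S_i)\setminus U_0\quad(i=1,2).$$
Let $p,q_1,q_2$ be the sizes of $U_0,U_1,U_2$. Note that $v\in U_0$.

The only $d$-cliques in $W$ are $S_1$ and $S_2$, and $W$ contains no facet. By saturation and (F2), the sets $W,U_0,U_1,U_2$ partition $V$, and both $U_0\cup U_1$ and $U_0\cup U_2$ are independent. So every facet has one of two types.

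- **Type I:** $S_i+u$ with $u\in U_0\cup U_i$. There are $2p+q_1+q_2$ of these.
- **Type II:** one vertex of $U_1$, one vertex of $U_2$, and $d-1$ vertices of $W$.

**Lemma 6.** *Every vertex of $U_0$ has neighbourhood $W$. Every $u\in U_1$ has neighbourhood $U_2\cup(W-w)$ for some $w\in S_2\setminus S_1$, and symmetrically for $U_2$. The sets $U_1,U_2$ are both empty or both nonempty.*

*Proof.* The first statement follows from (F3).

Suppose that $u_1\in U_1$ and $u_2\in U_2$ are nonadjacent. Their witness lies in $W$, so it is $S_1$ or $S_2$. This puts $u_2$ or $u_1$ in $U_0$, a contradiction. Hence $U_1$ is completely joined to $U_2$.

Let $u\in U_1$. It has a non-neighbour in $S_2$. Let $w$ be any non-neighbour of $u$ in $W$, and let $T$ be a witness for $uw$. The facet $T+w$ avoids $U_0\cup U_1$, so it equals $S_2+u'$ for some $u'\in U_2$. Thus $U_2\ne\emptyset$, $w\in S_2$, and $u$ is adjacent to all of $S_2-w$. It follows that $w$ is unique. Also $w\notin S_1$, since $u\in N(S_1)$. ∎

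**Lemma 7.** *If $|S_1\cap S_2|=d-1$, then $G\cong G_s(p,q_1,q_2)$.*

*Proof.* Write $S_i=A+w_i$. The vertices $w_1,w_2$ are nonadjacent, since $W$ contains no facet. By Lemma 6, the only non-neighbour in $W$ of a vertex of $U_1$ is $w_2$, and that of a vertex of $U_2$ is $w_1$. It remains to show that $W=S_1\cup S_2$.

Let $Z=W\setminus(S_1\cup S_2)$. Every facet meeting $Z$ has type II. If some $z\in Z$ were nonadjacent to $w_1$, a witness for $zw_1$ would therefore contain a vertex of $U_2$. But $w_1$ has no neighbour in $U_2$. Hence $w_1$ is adjacent to all of $A\cup Z$.

Now suppose that $z\in Z$. By (F1), $z$ lies in a facet $R+u_1+u_2$ with $u_i\in U_i$, and here $R\subseteq A\cup Z$. Then $R+w_1$ is a $d$-clique in $W$ containing $z$, a contradiction. ∎

The next lemma is needed only for $(r,s)=(3,4)$ and $(4,5)$. It uses a theorem of Erdős and Rényi [9]: *an $m$-vertex graph of diameter two with no vertex of degree $m-1$ has at least $2m-5$ edges.*

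**Lemma 8.** *If $s\in\{4,5\}$ and $|S_1\cap S_2|\le d-2$, then $k_{s-1}(G)>2n-2s+1$.*

*Proof.* Let $T$ be a witness for a non-edge $xy$ inside $W$. The facets $T+x$ and $T+y$ have the same type. Type I would give two $d$-cliques in $W$ sharing $d-1$ vertices. So $T$ meets both $U_1$ and $U_2$.

Each vertex of $S_1\setminus S_2$ has a non-neighbour in $S_2$, so it has a neighbour in $U_2$. Each vertex of $U_2$ misses a vertex of $S_1\setminus S_2$, and hence $q_2\ge2$. The symmetric statements hold for $U_1$. Thus $q_1q_2\ge q_1+q_2\ge4$.

If $s=4$, then $|W|\ge4$, and Lemma 6 gives
$$k_3(G)=2p+q_1+q_2+q_1q_2(|W|-2)\ge2(p+q_1+q_2)+4(|W|-3)\ge2n-4.$$

Let $s=5$. Each pair in $U_1\times U_2$ forms a facet with an edge of $S_1$, and another with an edge of $S_2$. This gives $2q_1q_2\ge q_1+q_2+4$ facets of type II. We claim that there are at least $2|W|-11$ further facets of type II.

First suppose that some $x\in W$ is adjacent to all of $W-x$. Then $x\in S_1\cap S_2$. Each of the $|W|-5$ edges from $x$ to $W\setminus(S_1\cup S_2)$ lies in $q_1q_2\ge4$ facets, which proves the claim.

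Otherwise, $G[W]$ has diameter two by the first paragraph, so it has at least $2|W|-5$ edges. At least $2|W|-11$ of them lie in neither triangle $S_i$. Such an edge has at most one end in $S_1\setminus S_2$. By the second paragraph and Lemma 6, its ends have a common neighbour in $U_2$, and likewise in $U_1$. So it lies in a facet of type II, and the claim follows.

Altogether, $k_4(G)\ge2(p+q_1+q_2)+2|W|-7=2n-7$. ∎

## 4. Proof of Theorem 2

Note that
$$\lambda=2\binom d{r-1}-\binom{d-1}{r-1}.$$
So any two distinct $d$-cliques together contain at least $\lambda$ cliques of size $r-1$. Call a vertex *light* if it lies in at most $\lambda$ copies of $K_r$.

The next lemma builds on the idea in [3] of measuring degrees using only the edges that lie in cliques. The claim in its proof is in the spirit of a result of Pikhurko [12] on low-degree vertices.

**Lemma 9.** *Fix $s>r\ge2$, put $\eta=1/(6r(\lambda+1))$, and let $n$ be sufficiently large. If $G$ is not the split graph and $k_r(G)\le(\lambda+\frac1{2r})n$, then $G$ has at least $\eta n$ light vertices.*

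*Proof.* Let $\Gamma$ be the spanning subgraph of $G$ formed by the edges that lie in facets. Each such edge lies in an $r$-clique, so $2e(\Gamma)\le r^2(\lambda+1)n$. Put $\Delta=r^2(\lambda+1)/\eta$, and let $L$ be the set of vertices of $\Gamma$-degree greater than $\Delta$. Then $|L|\le\eta n$.

Call the vertices outside $L$ *low*. Call a low vertex $v$ *poor* if $N_G(v)\cap L$ contains at most one $d$-clique.

**Claim.** *The number of poor vertices is bounded in terms of $r$ and $s$.*

For a low vertex $v$, let
$$X(v)=\bigcup_{z\in N_\Gamma[v]\setminus L}N_\Gamma[z],$$
where $N_\Gamma[\cdot]$ is the closed neighbourhood. Then $N_\Gamma[v]\subseteq X(v)$ and $|X(v)|\le\ell:=(\Delta+1)^2$. Every vertex of a witness for $vy$ is $\Gamma$-adjacent to both $v$ and $y$. Hence:
$$\text{if }y\notin X(v)\text{ and }vy\notin E(G),\text{ then every witness for }vy\text{ lies in }L.\tag{4}$$

Since $v\in X(v)$, a given set equals $X(v)$ for at most $\ell$ vertices $v$. Suppose that the number of poor vertices is sufficiently large in terms of $\ell$ and $s$. The Erdős–Rado sunflower lemma [8] then gives $\ell+s2^\ell$ poor vertices whose sets $X(\cdot)$ pairwise intersect in the same set $Y$.

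At least $s2^\ell$ of these vertices lie outside $Y$, and $s$ of those have the same $G$-neighbourhood in $Y$. As $G$ is $K_s$-free, two of these $s$ vertices, say $u$ and $v$, are nonadjacent. Since $u\in X(u)\setminus Y$, we have $u\notin X(v)$.

By (4), a witness $S$ for $uv$ lies in $L$. It is therefore the unique $d$-clique in $N_G(u)\cap L$, and also the unique one in $N_G(v)\cap L$. By Lemma 5, $v$ lies in a second facet $T+v$. The set $T$ must contain a low vertex $z$.

We show that $u$ is adjacent to every $y\in T$. Note that $y\in X(v)$, so $y\ne u$.

- If $y\in X(u)$, then $y\in Y$. So $u$ is adjacent to $y$ because $v$ is.
- If $y\notin X(u)$ and $uy$ were a non-edge, its witness would be $S$ by (4). Then $S+v+y$ would be a $K_s$.

Thus $T+u$ is a facet, and $u\in N_\Gamma[z]\subseteq X(v)$. This contradiction proves the claim.

For large $n$, there are therefore at most $\eta n$ poor vertices. Let each $r$-clique not contained in $L$ share a weight of $1$ equally among its low vertices. A low vertex that is not poor is the only low vertex of at least $\lambda$ cliques of size $r$. If it is also not light, it receives weight at least $\lambda+1/r$. So if there were fewer than $\eta n$ light vertices, we would have
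$$k_r(G)\ge(1-3\eta)\left(\lambda+\frac1r\right)n>\left(\lambda+\frac1{2r}\right)n,$$
a contradiction. ∎

### Proof of (b)

By Lemma 9, there is a light vertex $v$. By Lemma 5, $N(v)$ contains two distinct $d$-cliques $S_1,S_2$. Since $v$ is light,
$$2\binom d{r-1}-\binom{|S_1\cap S_2|}{r-1}\le\lambda=2\binom d{r-1}-\binom{d-1}{r-1}.$$
As $1\le r-1\le d-1$, this forces $|S_1\cap S_2|=d-1$. It also forces every $(r-1)$-clique of $N(v)$ to lie in $S_1$ or $S_2$.

Hence every $d$-clique of $N(v)$ lies in $S_1\cup S_2$. This set induces $K_{d+1}$ minus an edge, so $v$ lies in exactly two facets. Lemma 7 now gives $G\cong G_s(p,q_1,q_2)$.

By (1), $k_r(G)$ has the stated form. Conversely, the value with $j=n-s-1+i$ is attained by $G_s(n-s-2-i,\,2,\,i+1)$. This graph exists throughout the stated range, because there $0\le i\le n/(2r)+O(1)$. ∎

### Proof of (a)

Suppose that
$$k_r(G)\le M_r+(n-s-1)\binom{s-3}{r-2}=\lambda n+O(1).$$
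By (1), it suffices to show that $G$ is some $G_s(p,q_1,q_2)$. For $r\le s-2$, this follows from (b).

Let $r=s-1$ and $s\le5$. Then $\lambda=2$, and our assumption reads $k_{s-1}(G)\le2n-2s+1$. By Lemmas 9 and 5, some vertex $v$ lies in exactly two facets, $S_1+v$ and $S_2+v$. We have $|S_1\cap S_2|=d-1$: this is automatic for $s=3$, and it follows from Lemma 8 for $s=4,5$. Lemma 7 completes the proof. ∎

### Proof of (c)

We use a blow-up argument like the one Day [6] used for edges. Let $\mathcal G$ be the class of $K_s$-saturated graphs, of any order, in which some vertex lies in exactly two facets. A split graph with more than $s$ vertices is not in $\mathcal G$. Put
$$\varphi(H)=2|V(H)|-k_{s-1}(H).$$

Suppose that $v$ lies in exactly two facets of $H\in\mathcal G$. Adding a twin of $v$ preserves saturation. So does deleting a twin of $v$, since $v$ can replace that twin in any witness. Both operations keep $v$ in exactly two facets and leave $\varphi$ unchanged.

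We show that $\varphi$ is bounded above on $\mathcal G$. Let $H\in\mathcal G$, and let $P$ be the set of vertices lying in exactly two facets. By repeatedly deleting twins, we may assume that no vertex of $P$ has a twin.

Apply Lemma 6 to any $v\in P$. Then $U_0=\{v\}$, and the vertices of $U_1\cup U_2$ have at most $2d$ distinct neighbourhoods. So $v$ is nonadjacent to at most $2d$ other vertices of $P$. Greedily, $P$ contains a clique of size at least $|P|/(2d+1)$, and hence
$$|P|\le(2d+1)(d+1).$$
If $|V(H)|$ is large, then $H$ is not the split graph, and by Lemma 5 its light vertices are exactly those of $P$. Lemma 9 then gives $\varphi(H)<0$. Only finitely many such $H$ remain, so $\varphi$ is bounded above.

Let $\gamma_s=\max_{\mathcal G}\varphi$. The graph $G_s(1,1,1)$ shows that $\gamma_s\ge2s-1$. Adding twins to a maximizer gives, for every large $n$, a $K_s$-saturated graph other than the split graph with exactly $2n-\gamma_s$ facets.

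Conversely, let $n$ be large, and suppose that $G$ is not the split graph and has at most $2n$ facets. Lemmas 9 and 5 give $G\in\mathcal G$, so $k_{s-1}(G)\ge2n-\gamma_s$. ∎
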